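# How slowly does a weakly driven spin glass relax?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A small non-conservative force of strength $\epsilon$ replaces the aging of a spin glass by a stationary relaxation. For spherical models with continuous replica symmetry breaking we derive an exact sum rule, which equates $\epsilon^2$ to the departures from ultrametricity. It proves the existence of a hierarchy of time scales, with no ansatz and no monotonicity assumption. The times are at least $\exp(\mathrm{const}/\epsilon)$ at zero temperature, and whenever the integrated response does not exceed its equilibrium value. They are at least stretched exponential throughout the glass phase. We then treat Ising spins by an asymptotic expansion. For the asymmetric Sherrington–Kirkpatrick model it gives $\ln t(C)\simeq j(C)/\epsilon$, with $j$ determined by the Parisi solution.

## I. INTRODUCTION

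A stationary correlation function is dynamically ultrametric if, in its slow regime,

$$C(t_1+t_2)\simeq\min\{C(t_1),C(t_2)\}.\tag{1}$$

Each level of correlation is then reached on its own time scale. Berthier, Barrat and Kurchan [1] studied this property in spin glasses driven by a weak non-conservative force. They integrated the equations of a spherical $2+6$ model down to $\epsilon=0.248$, found a hierarchy, and fitted the time needed to reach the level $C$ by

$$\ln t(C)\sim j(C)\,\epsilon^{-0.65}.\tag{2}$$

Two questions remained: whether the equations force such a hierarchy, and what the true law is.

The asymptotic theory [2,3] settles neither. It assumes limiting relations between correlations and responses, and its reparametrization invariance removes the time scales. Work on multithermalization [4] develops this framework, and the recent classification of spherical aging solutions [5] takes ultrametricity as an input. The issue is real, since Horner found no ultrametric hierarchy for a particle pulled through a random potential [6]. The quadratic spherical model with asymmetric couplings is solvable [7,8], but it has no continuous replica symmetry breaking. For the Sherrington–Kirkpatrick (SK) model, simulations show a growth of the relaxation time faster than a power law [9]. We know of no derivation of this growth.

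This paper has three aims.

(i) We prove the hierarchy for the spherical model of Ref. [1], and for its whole class, from the full stationary equations.

(ii) We bound the time scales from below. At $T=0$, or when the integrated response stays below the equilibrium line, the exponent in (2) must be at least one.

(iii) We compute the exponent and the function $j$ for Ising spins, whose dynamical equations do not close on two-point functions.

Points (i) and (ii) are proved, using at $T>0$ the entropy production bound of Ref. [10]. Point (iii) is an asymptotic expansion within the scaling form tested in Ref. [1], and is not a theorem.

Section II defines the model and states the bounds, and Section III proves them. Section IV treats Ising spins, and Section V concludes.

## II. THE DRIVEN SPHERICAL MODEL

### A. Model

The Hamiltonian is Gaussian on the sphere $\sum_i s_i^2=N$, with covariance $Ng(s\cdot s'/N)$. Here $g(C)=\frac12\sum_{p\ge2}J_p^2C^p$ is a polynomial with $J_2\neq0$. We set

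$$Y(C)=g''(C)^{-1/2},\qquad\text{and assume } Y''<0\text{ on }(0,1).$$

This is the usual condition for continuous replica symmetry breaking [11]. The transition occurs at $T_c=1/Y(0)$. For $0\le T<T_c$, the Edwards–Anderson parameter is the unique root $q\in(0,1]$ of $TY(q)=1-q$. Below $q$ the Parisi function is $x(C)=-TY'(C)$.

The model of Ref. [1] has $g=C^2/2+C^6/30$. It satisfies the condition, since $Y''=-6C^2(1-C^4)(1+C^4)^{-5/2}$.

### B. Stationary equations

The Langevin dynamics includes a random non-conservative force $\epsilon f$. The components of $f$ have covariance $h(C)=kC^{k-1}/2$, with $k\ge2$, and $\epsilon\le1$. For $t>0$ the stationary correlation and response obey [1]

$$\dot C=-\mu C+\int_0^\infty\!\big[\Sigma(u)C(t-u)+D(t+u)R(u)\big]du,\tag{3}$$

$$\dot R=-\mu R+\int_0^t\Sigma(t-u)R(u)\,du,\tag{4}$$

$$\mu=T+\int_0^\infty(DR+\Sigma C)\,dt,\tag{5}$$

where

$$D=g'(C)+\epsilon^2h(C),\qquad\Sigma=g''(C)R.\tag{6}$$

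By a *solution* we mean one where $C$ is a nonnegative correlation function (continuous, even, positive definite, with $C(0)=1$), and $R$ is integrable with $R(0^+)=1$. Neither function is assumed monotone.

As long as $R$ is positive, Eq. (4) gives $\dot R\ge-\mu R$. Hence $R>0$ at all times, and the integrated response $\chi(t)=\int_0^tR$ can serve as a clock. For $0\le y<y_\infty\equiv\chi(\infty)$, let $t(y)$ be the time at which $\chi=y$, and let $C_y=C(t(y))$.

### C. Statement of the bounds

Put $y_q=Y(q)$ and $y_0=Y(0)$. The fluctuation–dissipation curve predicted by the asymptotic theory is the function $c(y)$ defined by

$$c(y)=1-Ty\quad(0\le y\le y_q),\qquad Y(c(y))=y\quad(y_q\le y\le y_0).$$

We measure any excess of response over the equilibrium line by

$$\mathcal V=\int_0^{\min(y_q,y_\infty)}(C_y+Ty-1)_+\,dy,\qquad\mathcal E=\epsilon^2+\mathcal V.$$

The letter $K$ denotes positive constants that may change from line to line. They depend on neither $\epsilon$ nor the solution.

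**Result A.** *Fix $0\le T<T_c$ and $y_q<y_1<y_2<y_0$. Every solution with $\mathcal E$ small enough has $y_\infty>y_2$ and satisfies*

$$\ln\frac{t(y_2)}{t(y_1)}\ge\frac1{K\sqrt{\mathcal E}},\tag{7}$$

$$\int_0^{y_q}|C_y-c(y)|\,dy+\int_{y_1}^{y_2}[C_y-c(y)]^2dy\le K\mathcal E.\tag{8}$$

At $T=0$ we have $\mathcal V=0$ automatically, so the right side of (7) is $1/(K\epsilon)$. The same holds at $T>0$ whenever $T\chi\le1-C$.

To dispense with this inequality we use the bound of Cugliandolo, Dean and Kurchan [10]. In a stationary Langevin state, $|\dot C+TR|$ is at most $\sqrt W$, where $W$ is the power injected per spin. If $v$ is the local mean velocity, then $W=\langle v^2\rangle=\epsilon\langle fv\rangle$ per spin, so $W\le\epsilon^2h(1)$. Stationary states of the spin dynamics therefore obey

$$|\dot C(t)+TR(t)|\le K\epsilon\qquad(t>0).\tag{9}$$

**Result B.** *For each $0<T<T_c$ there is $b>0$ such that every solution obeying (9) has $\mathcal V\le K\epsilon^b$.*

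The right side of (7) is then at least $\epsilon^{-b/2}/K$ throughout the glass phase.

## III. ULTRAMETRICITY FROM A SUM RULE

### A. Response equation and triangles

Define

$$\Gamma(y)=\frac1y-\mu+\int_0^yg''(C_{y'})\,dy',\qquad\Gamma'(y)=g''(C_y)-\frac1{y^2}.\tag{10}$$

Integrate Eq. (4) from $0$ to $t=t(y)$. The convolution becomes an integral of $\Sigma(u)R(v)$ over $u+v<t$. Completing this region to the square $[0,t]^2$ gives

$$y\,\Gamma(y)=R(t)+\Delta(t),\qquad\Delta(t)=\iint_{u,v<t<u+v}\Sigma(u)R(v)\,du\,dv.\tag{11}$$

In particular, $\Gamma\ge0$. The quantity $\Delta$ is the weight of the pairs of times that are each shorter than $t$ but whose sum is longer. It measures the failure of the rule "sum equals maximum" that underlies Eq. (1).

Integrating (4) over all times gives $\Gamma(y_\infty)=0$, that is,

$$\mu=\frac1{y_\infty}+\int_0^{y_\infty}g''(C_y)\,dy.\tag{12}$$

Two facts follow. First, $R\le y\Gamma\le1$, so $t(y)\ge y$. Second, $y_\infty\le y_0$. Otherwise $\Gamma'\ge y_0^{-2}-y^{-2}$ would be positive near $y_\infty$, and $\Gamma$ would be negative there.

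### B. The sum rule

Eliminating $\mu$ between (5) and (12) gives

$$\epsilon^2\int_0^{y_\infty}h(C_y)\,dy=\frac1{y_\infty}-T-\int_0^{y_\infty}\Phi(C_y)\,dy,\tag{13}$$

where $\Phi(C)=g'(C)-(1-C)g''(C)$.

The key observation is that $\Phi$ is an increasing and *concave* function of $g''$. Indeed, concavity of $Y$ gives

$$\Phi'=\frac{2g''}{Y}\,[Y+(1-C)Y']\ge\frac{2g''\,Y(1)}{Y}>0.$$

The slope of $\Phi$ with respect to $g''$ is

$$\psi\equiv\frac{\Phi'}{g'''}=C-1-\frac Y{Y'}>0,\qquad\psi'=\frac{YY''}{Y'^2}<0.\tag{14}$$

The distance between $\Phi$ and its tangent at $c$ is therefore nonnegative:

$$B(c,C)\equiv\Phi(c)+\psi(c)[g''(C)-g''(c)]-\Phi(C)=\int_c^C[\psi(c)-\psi(u)]\,g'''(u)\,du\ge0.\tag{15}$$

For $c$ in a compact subset of $(0,1)$ and $C\in[0,1]$, the integral form gives $B\ge(C-c)^2/K$.

On the reference curve $c=c(y)$, the right side of (13), with $y$ in place of $y_\infty$, is

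$$Z(y)\equiv\frac1y-T-\int_0^y\Phi(c(y'))\,dy'=\frac cy-y\,g'(c).\tag{16}$$

For $y\le y_q$ the last equality follows from $\frac d{dy}[y\,g'(1-Ty)]=\Phi(1-Ty)$. For $y>y_q$ both sides have derivative $-g'(c)-cg''(c)$. Thus $Z(y_0)=0$.

Moreover $Z$ is strictly decreasing. Concavity of $Y$ gives $Y(1-Ty)\ge y$ on $[0,y_q]$. So $y^{-2}\ge g''(c)$ along the whole curve, and $Z'=-y^{-2}-\Phi(c)\le-g'(c)-cg''(c)$.

We now compare the solution with this curve. For $y>y_q$, Eqs. (10) and (15) give

$$\Phi(c)-\Phi(C_y)=B(c,C_y)-\psi(c)\,\Gamma'(y).$$

We integrate the last term by parts, using (11) and

$$\frac{d\psi(c(y))}{dy}=y\,\Omega(y),\qquad\Omega(y)=\frac{|Y''(c)|}{|Y'(c)|^3}>0.$$

The boundary term at $y_\infty$ vanishes. This is clear if $y_\infty<y_0$. If $y_\infty=y_0$, then $\psi$ may diverge, but $\Gamma(y)\le(y_0-y)(y^{-2}-y_0^{-2})$ by (10). Together with $B(c,0)\ge0$, this gives $\psi\Gamma\le(y_0-y)[\Phi(c)-\Phi(0)]\to0$.

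Equation (13) becomes the exact sum rule

$$\boxed{\begin{aligned}\epsilon^2\int_0^{y_\infty}h(C_y)\,dy={}&Z(y_\infty)+\int_0^{y_q}[\Phi(1-Ty)-\Phi(C_y)]\,dy\\&+\psi(q)\Gamma(y_q)+\int_{y_q}^{y_\infty}\big[\Omega\,(R+\Delta)+B(c,C_y)\big]dy.\end{aligned}}\tag{17}$$

If $y_\infty\le y_q$, the second line is absent and the remaining integral on the right stops at $y_\infty$.

### C. Hierarchy of time scales

The left side of (17) is at most $\epsilon^2h(1)y_0$. On the right, only the integrand $\Phi(1-Ty)-\Phi(C_y)$ can be negative, and its negative part integrates to at most $K\mathcal V$. Every nonnegative contribution is therefore at most $K\mathcal E$.

The bound on $Z(y_\infty)$ forces $y_\infty>y_2$ for small $\mathcal E$. The bounds on the terms containing $\Phi$ and $B$ give (8). The term containing $\Delta$ gives

$$\int_{y_1}^{y_2}\Delta\,dy\le K\mathcal E.\tag{18}$$

Divide $[t(y_1),t(y_2)]$ into $n$ successive octaves $[t_i,2t_i]$, the last possibly incomplete. Let $m_i$ be the increase of $\chi$ in the $i$-th octave. If $t$ lies in that octave, any two times $u,v\in(t_i,t)$ satisfy $u+v>t$. Hence

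$$\Delta(t)\ge g''(0)\,[\chi(t)-\chi(t_i)]^2.$$

The octave thus contributes at least $g''(0)m_i^3/3$ to (18). Hölder's inequality gives

$$(y_2-y_1)^3=\Big(\sum_im_i\Big)^3\le n^2\sum_im_i^3\le Kn^2\mathcal E.$$

Since $\log_2[t(y_2)/t(y_1)]\ge n-1$, this proves (7) and completes Result A.

We record three consequences for $\mathcal E\to0$.

*The thermoremanent magnetization is ultrametric.* The difference $\chi(2t)-\chi(t)$ tends to zero uniformly for $t\ge t(y_q)$. Otherwise, along some sequence, $[\chi(t),\chi(2t)]$ would contain a fixed interval $[y_1,y_2]$, contradicting (7). So $M(t)=y_\infty-\chi(t)$ obeys

$$M(t_1+t_2)=\min\{M(t_1),M(t_2)\}+o(1),\tag{19}$$

uniformly for $\max(t_1,t_2)\ge t(y_q)$.

*The correlation relaxes no faster.* Fix $0<C^*<q$ and choose $y_q<y_1<y_2<y_3<Y(C^*)$. By (8), applied to $[y_2,y_3]$, some $y$ in that interval has $C_y>C^*$. Then (7) and $t(y_1)\ge y_1$ give

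$$\sup\{t:C(t)\ge C^*\}\ge y_1\exp\big[1/(K\sqrt{\mathcal E})\big].\tag{20}$$

*The correlation is ultrametric.* By (8), $C(t)=c(\chi(t))+o(1)$ outside a set of times that carries a vanishing fraction of the response. Equation (19) then gives (1) whenever $t_1$, $t_2$ and $t_1+t_2$ avoid that set. If $C$ is monotone, $C_y\to c(y)$ uniformly and no times need be excluded. In that case (7) also bounds $t(C_1)/t(C_2)$ for all $0<C_1<C_2<q$.

### D. Positive temperature

We now prove Result B. Since $R>0$, Eq. (9) implies

$$|C(t)-1+T\chi(t)|\le K\epsilon t,\qquad C(t)\le C(t')+K\epsilon(t-t')\quad(0\le t'\le t).\tag{21}$$

These estimates are useful only for $t\ll1/\epsilon$. We show that the fast relaxation is essentially over by then, and that the correlation cannot rise again.

*The plateau.* For $0<y\le y_q$ define

$$\Gamma_0(y)=\frac1y-\mu+\int_0^yg''(1-Ty')\,dy'.$$

By (21), $|\Gamma(y)-\Gamma_0(y)|\le K\epsilon\,t(y)$. Concavity of $Y$ gives

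$$Y(1-Ty)-y\ge Y(1)\,(1-y/y_q),\tag{22}$$

and hence $-\Gamma_0'\ge(y_q-y)/K$. Let $y_*$ be the zero of $\Gamma_0$ in $(0,y_q]$, or $y_q$ if there is none. Then $\Gamma_0\ge(y_*-y)^2/K$ for $y\le y_*$.

Equation (5) gives $\mu\le K$, so $y\Gamma_0\ge1-\mu y$ also stays away from zero at small $y$. With (11) we obtain, for all $t$,

$$[y_*-\chi(t)]_+^2\le K\,[R(t)+\Delta(t)+\epsilon t].\tag{23}$$

*The approach to the plateau.* Put

$$d(\lambda)=y_*-\int_0^\infty Re^{-\lambda t}dt,\qquad\rho=\lambda d'(\lambda)=\lambda\int_0^\infty tRe^{-\lambda t}dt\le y_0.$$

Average (23) with the probability density $4\lambda^2te^{-2\lambda t}$. The averages satisfy

$$\overline\chi\le y_*-d+2\rho,\qquad\overline R\le4\lambda\rho,\qquad\overline t=1/\lambda,\qquad\overline\Delta\le8g''(1)\rho^2.$$

For the last bound, a pair $(u,v)$ in (11) contributes over a time interval of length $\min(u,v)$. On that interval the density is at most $8\lambda^2\max(u,v)e^{-\lambda(u+v)}$.

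Jensen's inequality now yields

$$d\le K(\lambda d'+\sqrt\lambda)\qquad(\sqrt\epsilon\le\lambda\le1).$$

We may take $K>2$. Integrating $(\lambda^{-1/K}d)'\ge-\lambda^{-1/2-1/K}$ from $\lambda$ to $1$ shows that $d(\lambda)\le\mathrm{const}\cdot\lambda^{1/K}$.

Take $\lambda=\sqrt\epsilon$ and use $\int Re^{-\lambda u}du\le\chi(t)+y_0e^{-\lambda t}$. For some $b\in(0,1/6]$ we find

$$\chi(\epsilon^{-2/3})\ge y_*-K\epsilon^b.\tag{24}$$

*No recovery of the correlation.* Let $\tau=\epsilon^{-5/6}$, and let $\Lambda$ be the triangular probability density on $[-\tau,\tau]$. Both $\Lambda$ and $C$ are positive definite, so

$$\int\Lambda(u)C(t-\tau+u)\,du\le\int\Lambda(u)C(u)\,du\le1-Ty_*+K\epsilon^b.$$

The second inequality uses (21) and (24). The region $|u|<\epsilon^{-2/3}$ has weight at most $2\epsilon^{1/6}$.

For $t\ge2\tau$, the second estimate in (21) shows that $C(t)$ exceeds the left side by at most $K\epsilon\tau$. For $t\le2\tau$ we use the first estimate in (21). Altogether,

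$$C_y\le1-T\min(y,y_*)+K\epsilon^b.\tag{25}$$

It follows that

$$\mathcal V\le K\epsilon^b+\tfrac T2[\min(y_q,y_\infty)-y_*]_+^2.\tag{26}$$

*The last term.* Suppose $y_*<\min(y_q,y_\infty)$, so that $\Gamma_0(y_*)=0$. Put $Y_*=Y(1-Ty_*)>y_*$ and $\bar y=\min(Y_*,y_\infty)$. Inserting (25) in (10) gives

$$0\le\Gamma(\bar y)\le K\epsilon^b-\int_{y_*}^{\bar y}(y^{-2}-Y_*^{-2})\,dy\le K\epsilon^b-\frac{(\bar y-y_*)^2}{y_0^3}.$$

By (22), $\min(y_q,y_\infty)-y_*\le K(\bar y-y_*)$. The last term of (26) is therefore at most $K\epsilon^b$, which proves Result B.

## IV. ISING SPINS AND THE SHERRINGTON–KIRKPATRICK MODEL

### A. Model and leading order

For Ising spins the mean-field dynamics reduces to one spin in the field

$$\eta(t)+\int_0^\infty\Sigma(u)s(t-u)\,du.$$

The noise $\eta$ is Gaussian with covariance $D$, and Eq. (6) still holds [7]. The SK model with couplings $J_{ij}+\epsilon\tilde J_{ij}$, where all $\tilde J_{ij}$ are independent with variance $1/N$, has $g=C^2/2$ and $h=C$. We take $0<T<T_c$, write $\beta=1/T$, and consider models with $x'>0$ on $(0,q)$.

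In this section we adopt a scaling hypothesis. For $0<C<q$, both $C$ and $\chi$ are taken to be smooth functions of $\delta\ln t$, with $\delta\to0$ as $\epsilon\to0$. The relation between $\delta$ and $\epsilon$ will be derived.

The leading order is known to reproduce the Parisi solution [2,12], with $TR=-x(C)\dot C$. The spin averaged over times short compared with $t(C)$ is a function $m(C,z)$ of a frozen field $z$, whose density is $\Pi(C,z)$. These obey

$$\partial_Cm=-\frac{g''}2(m_{zz}+2\beta x\,mm_z),\qquad\partial_C\Pi=\frac{g''}2\big[\Pi_{zz}-2\beta x\,(m\Pi)_z\big],$$

with $m(q,z)=\tanh\beta z$ and $\Pi(0,\cdot)$ concentrated at zero. Brackets denote averages over $\Pi$. Marginal stability and its derivative with respect to $C$ read

$$g''\langle m_z^2\rangle=1,\qquad g'''+g''^3\langle m_{zz}^2\rangle=2\beta x\,g''^3\langle m_z^3\rangle.\tag{27}$$

These equations leave $\delta$ free. To fix it, we compute in two ways how the fluctuation–dissipation ratio of the spin differs from that of the field acting on it.

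### B. The condition that fixes the time scales

Let $\mathcal S[f]=\int_0^\infty f(t)\sin\omega t\,dt$. A subscript $\ell$ denotes a derivative with respect to $\ln t$ at $t=1/\omega$. For small $\zeta$,

$$\mathcal S[t^{\zeta-1}]=\frac\pi2\,\omega^{-\zeta}\exp\Big[-\gamma_E\zeta+\frac{\pi^2}{24}\zeta^2+O(\zeta^3)\Big].$$

The mean of $\ln\omega t$ under the signed weight $t^{\zeta-1}\sin\omega t$ is therefore $-\gamma_E+\pi^2\zeta/12+O(\zeta^2)$.

Suppose $u$, $tf_1$ and $tf_2$ are smooth functions of $\delta\ln t$. Expanding them about $t=1/\omega$ gives

$$\frac{\mathcal S[uf_1]}{\mathcal S[f_1]}-\frac{\mathcal S[uf_2]}{\mathcal S[f_2]}=\frac{\pi^2}{12}\,u_\ell\,\big(\ln|f_1/f_2|\big)_\ell+O(\delta^3).\tag{28}$$

The terms in $u_{\ell\ell}$ cancel between the two ratios. Related logarithmic expansions are used in mode-coupling theory [13].

*The field as a function of the spin.* Equation (6) gives $\dot D=(g''+\epsilon^2h')\dot C$ and $\Sigma=g''R$. Since $\dot C/R\simeq-T/x$, Eq. (28) yields, to leading order,

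$$\frac{\mathcal S[\dot D]}{\mathcal S[\dot C]}-\frac{\mathcal S[\Sigma]}{\mathcal S[R]}=\epsilon^2h'-\frac{\pi^2}{12}\,g'''\,\frac{x'}x\,C_\ell^2.\tag{29}$$

*The spin as a function of the field.* Isolate smoothly the parts $D_w$ and $\Sigma_w$ of the kernels in the window $|\ln\omega t|<L$, where $L$ is a large multiple of $\ln(1/\delta)$. The faster parts follow adiabatically and supply the function $m$. The slower parts supply the frozen field $z$. Their direct contributions to $\mathcal S$ are exponentially small in $L$.

Within the window the averaged spin obeys

$$\bar s(t)=m\big(z+\eta_w(t)+(\Sigma_w*\bar s)(t)\big).\tag{30}$$

Both $D_w$ and $\int\Sigma_w$ are of order $\nu=\delta L\ll1$. We absorb the time average of $\Sigma_w*\bar s$ into $z$ and expand (30) with Wick's theorem. The connected correlation and the retarded response are

$$C_w=\alpha D_w+\tfrac12\langle m_{zz}^2\rangle D_w^2+\langle m_z^3\rangle(\Sigma_w+\Sigma_w^\dagger)*D_w+O(\nu^3),$$

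$$R_w=\alpha\Sigma_w+\langle m_{zz}^2\rangle D_w\Sigma_w+\langle m_z^3\rangle\,\Sigma_w*\Sigma_w+O(\nu^3).$$

Here $\Sigma_w^\dagger(t)=\Sigma_w(-t)$, and the same coefficient $\alpha=\langle m_z^2\rangle+\langle m_zm_{zzz}\rangle D_w(0)$ appears in both lines. The two nonlinear vertices are those familiar from critical dynamics [14]. The expansion holds for any $m$ and any law of $z$, so small shifts of these due to the window edges affect only higher orders.

Now form the ratios $\mathcal S[\dot C]/\mathcal S[\dot D]$ and $\mathcal S[R]/\mathcal S[\Sigma]$. Each contains $\alpha+2\langle m_z^3\rangle\int\Sigma_w\cos\omega t\,dt$, which cancels in their difference.

The omitted terms contribute $O(\nu^2)$ to each ratio, so their difference needs attention. If $\Sigma_w/\dot D_w$ were constant, Eq. (30) would describe gradient dynamics in a single equilibrium bath. The fluctuation–dissipation theorem would then make the two ratios equal at every order. In fact $\Sigma/\dot D$ varies by $O(\nu)$ across the window, so the omitted terms change the difference only by $O(\nu^3)=o(\delta^2)$.

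Only the vertex $\langle m_{zz}^2\rangle$ remains. Applying (28) with $u=D$ gives

$$\frac{\mathcal S[\dot C]}{\mathcal S[\dot D]}-\frac{\mathcal S[R]}{\mathcal S[\Sigma]}=-\frac{\pi^2}{12}\,g''\langle m_{zz}^2\rangle\,\frac{x'}x\,C_\ell^2.\tag{31}$$

Both ratios in (29) tend to $g''$, so the left side of (29) is $-g''^2$ times that of (31). Combining the two equations with (27), we find

$$\epsilon^2h'(C)=\frac{\pi^2}{6T}\,x'(C)\,g''(C)^3\langle m_z^3\rangle\Big(\frac{dC}{d\ln t}\Big)^2.\tag{32}$$

### C. Relaxation law

Equation (32) fixes $\delta\propto\epsilon$. For $0<C_1<C_2<q$ it gives

$$\epsilon\ln\frac{t(C_1)}{t(C_2)}\to j(C_1)-j(C_2),\qquad j(C)=\pi\int_C^q\sqrt{\frac{x'\,g''^3\,\langle m_z^3\rangle}{6T\,h'}}\;dC'.\tag{33}$$

Apart from the drive $h$, only equilibrium quantities appear. For the SK model, with $P=x'$ the continuous part of the overlap distribution,

$$\boxed{\,j_{\rm SK}(C)=\pi\int_C^q\sqrt{\frac{P(C')\,\langle m_z^3\rangle}{6T}}\;dC'.\,}\tag{34}$$

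Near $T_c=1$ one has $P\to2$ and $\langle m_z^3\rangle\to1$, so

$$j_{\rm SK}(C)\simeq\frac\pi{\sqrt3}\,(q-C).$$

An antisymmetric perturbation of the same variance gives $D=(1+\epsilon^2)C$ and $\Sigma=(1-\epsilon^2)R$. The law is then unchanged except that $\epsilon$ becomes $\sqrt2\,\epsilon$.

### D. Comparison with the sum rule

The spherical model is the special case of a linear $m$, with $m_z=Y$. Equation (33) becomes

$$j(C)=\pi\int_C^q\sqrt{\frac{|Y''|}{6Y^3h'}}\;dC'.$$

For the model of Ref. [1], with $k=2$, the integrand including the factor $\pi$ is $\pi C'\sqrt{(1-C'^4)/(1+C'^4)}$.

The exact identity (17) gives an independent check of the coefficient. On a logarithmic profile, Eq. (11) reduces to

$$\Delta\simeq g''\chi_\ell^2\int_0^1\frac{-\ln(1-u)}u\,du=\frac{\pi^2}6\,g''\chi_\ell^2.$$

Using $\chi_\ell=Y'C_\ell$ and (32), we obtain $\Omega\Delta\,dy=\epsilon^2Yh'\,|dC|$. At $T=0$ the triangle term of (17) is therefore

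$$\epsilon^2\int_0^1Yh'\,dC=\epsilon^2\int_0^{y_0}h(c(y))\,dy.$$

This is the whole left side of (17). The asymptotic law thus saturates the sum rule, numerical factor included.

## V. CONCLUSIONS

For spherical models with continuous replica symmetry breaking, dynamic ultrametricity follows from the stationary equations, together with the entropy production bound when $T>0$. The mechanism is the concavity of $\Phi$ as a function of $g''$, which is equivalent to the positivity of the overlap distribution. It leaves only a weight of order $\epsilon^2+\mathcal V$ for non-ultrametric triangles.

At $T=0$, or when $T\chi\le1-C$, the relaxation times are at least $\exp(\mathrm{const}/\epsilon)$. For such solutions the exponent $0.65$ of Eq. (2) can only be an effective one. The expansion of Section IV gives exactly the exponent one, and extends the law to the SK model at all temperatures $0<T<T_c$.

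Several points are not proved here:

- The bounds apply to every stationary solution, but we have not established existence or uniqueness.
- At $T>0$ without the inequality $T\chi\le1-C$, the proved exponent is $b/2$ rather than one.
- The matching upper bound and the Ising law rest on the scaling hypothesis.

Equation (33) also bears on observability. The error in (1) at $t_1=t_2$ is $\epsilon\ln2/|j'(C)|$. It decreases only as the inverse of the number of decades spanned by the relaxation, even in mean field.
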